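# A short proof of the nonrelativistic limit of generalized MIT bag models, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Frymark, Holzmann and Stelzer-Landauer proved that Dirac operators with generalized MIT bag boundary conditions converge in the norm resolvent sense to the Dirichlet Laplacian as the speed of light $c$ tends to infinity, with error $O(c^{-1/2})$. We give a one-page proof based on one integration by parts and one explicit approximate solution. Under the same hypotheses it gives the error $O(c^{-1})$, and we show that this order is exact.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a nonempty open set of class $C^2$ with compact boundary $\Sigma$ and outer unit normal $\nu$. It may be unbounded or disconnected. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, which are Hermitian and satisfy $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}$. Put
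$$
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
P_\pm=\tfrac12(I_4\pm\beta).
$$
For $\kappa\in\mathbb R$ and $c>0$, the generalized MIT bag operator $H=H_\kappa^\Omega$ in $L^2(\Omega;\mathbb C^4)$ is
$$
H=-ic\,\alpha\cdot\nabla+\tfrac{c^2}{2}\beta,
$$
$$
\operatorname{dom}H=\{\psi\in H^1(\Omega;\mathbb C^4):\ \psi=i(\sinh\kappa-\beta\cosh\kappa)(\alpha\cdot\nu)\psi\ \text{ on }\Sigma\}.
$$
Let $-\Delta_D$ be the Dirichlet Laplacian on $\Omega$, acting componentwise. Unlabelled norms are $L^2$ norms or the corresponding operator norms. Inner products are linear in the first entry.

**Theorem.** *Let $z\in\mathbb C\setminus[0,\infty)$. There are constants $k,K>0$, depending only on $\Omega$ and $z$, such that for all $\kappa\in\mathbb R$ and all $c\ge\sqrt{2|z|}$ we have $z+\frac{c^2}{2}\in\rho(H)$ and*
$$
\frac kc\ \le\ \Big\|\Big(H-\frac{c^2}{2}-z\Big)^{-1}-(-\Delta_D-z)^{-1}P_+\Big\|\ \le\ \frac{K(1+e^{-\kappa})}{c}.\tag{1}
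$$

### Previous results

For $\kappa=0$ and bounded $\Omega$, Arrizabalaga, Le Treust and Raymond [1] proved convergence of the eigenvalues. Cuenin [7] proved norm resolvent convergence for the analogous operators on a half-line.

In the present setting, Behrndt, Frymark, Holzmann and Stelzer-Landauer [3, Theorem 1.2] bounded the norm in (1) by $O(c^{-1/2})$ for fixed $\kappa$ and $z$. The theorem above contains theirs. (Their statement reads $z+\frac{c^2}2\in\rho(H)\cap\rho(-\Delta_D)$. The second membership is a misprint for $z\in\rho(-\Delta_D)$, which holds because $-\Delta_D\ge0$.)

To my knowledge, theirs is the only previous proof and gives the best previous rate. The later papers [5, 8, 9] prove resolvent convergence for these operators in other limits, namely $\kappa\to\pm\infty$ and large mass outside $\Omega$.

The proof in [3] passes to a Dirac operator on $\mathbb R^3$ with a $\delta$-shell potential and applies Krein's resolvent formula. It then proves uniform bounds for strongly singular boundary integral operators and inverts a Schur complement between fractional Sobolev spaces on $\Sigma$, using duality and interpolation.

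### What is new

The proof in Section 2 uses none of these tools and no result of [3]. It works directly in $\Omega$ and treats all $z$ at once. The rate $1/c$, its optimality, and the explicit dependence on $\kappa$ are also new.

The main observation is that the resolvent is $O(1/c)$ on data whose upper component vanishes. An approximate solution may therefore have a residual of order one in its lower component. This leaves enough room to impose the boundary condition by an explicit correction.

Three ingredients have precedents.

- Identity (4) below is a form of the standard computation of the cross term in $\|H\psi\|^2$; see [1] for $\kappa=0$. The resulting spectral gap is known [2, 3].
- The approximation $v\approx -i\sigma\cdot\nabla u/c$ of the lower component is classical [12, Chapter 6].
- Duran and Mas [8] corrected the upper component by an extension of its required boundary value to prove strong resolvent convergence as $\kappa\to\infty$ at fixed $c$.

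### Background facts

Besides the divergence theorem for $H^1$ functions and the spectral theorem, we use two standard facts. Neither concerns the limit $c\to\infty$.

**(A)** *$H$ is self-adjoint.* See [4], and [1, 10] for $\kappa=0$. The appendix gives an elementary proof, so boundary integral operators are not needed here either.

**(B)** *$\operatorname{dom}(-\Delta_D)=H^2(\Omega)\cap H^1_0(\Omega)$, and $\|\phi\|_{H^2}\le C_\Omega\|(1-\Delta)\phi\|$ on this domain.* This is elliptic regularity for $C^2$ open sets with bounded boundary [6, Theorem 9.25].

## 2. Proof of the theorem

Write $\psi=(u,v)$, where $u$ and $v$ are $\mathbb C^2$-valued. Put $D=-i\sigma\cdot\nabla$, so that $D^2=-\Delta$, and put $T=H-\frac{c^2}{2}$. The two rows of the boundary condition are equivalent, because $(\sigma\cdot\nu)^2=I_2$. Thus
$$
T(u,v)=(cDv,\ cDu-c^2v),\qquad
\operatorname{dom}T=\{(u,v)\in H^1:\ u=-ie^{-\kappa}(\sigma\cdot\nu)v\text{ on }\Sigma\}.\tag{2}
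$$
Let $c^2\ge2|z|$ and $d=\operatorname{dist}(z,[0,\infty))$. Note that $0<d\le|z|$.

### Step 1. The resolvent is small on lower components

For $u,v\in H^1(\Omega;\mathbb C^2)$, the divergence theorem gives
$$
\langle Dv,u\rangle-\langle v,Du\rangle=\langle-i(\sigma\cdot\nu)v,u\rangle_{L^2(\Sigma)}.\tag{3}
$$
If $\psi=(u,v)\in\operatorname{dom}T$, the right side equals $e^\kappa\|u\|_{L^2(\Sigma)}^2$. Since $\beta\psi=(u,-v)$, we obtain
$$
\operatorname{Re}\langle T\psi,\beta\psi\rangle=c^2\|v\|^2+ce^\kappa\|u\|_{L^2(\Sigma)}^2\ \ge\ c^2\|v\|^2.\tag{4}
$$

Adding $\frac{c^2}{2}\langle\psi,\beta\psi\rangle=\frac{c^2}{2}(\|u\|^2-\|v\|^2)$ gives $\operatorname{Re}\langle H\psi,\beta\psi\rangle\ge\frac{c^2}2\|\psi\|^2$. Hence $\|H\psi\|\ge\frac{c^2}{2}\|\psi\|$. By (A), the spectrum of $T$ therefore lies in $(-\infty,-c^2]\cup[0,\infty)$. Since $c^2-|z|\ge d$, both $z$ and $\bar z$ are at distance at least $d$ from it. So $R=(T-z)^{-1}$ exists, $R^*=(T-\bar z)^{-1}$, and $\|R\|=\|R^*\|\le1/d$.

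Now apply (4) to $\psi=R^*F$, where $F\in L^2(\Omega;\mathbb C^4)$. As $T\psi=F+\bar z\psi$,
$$
c^2\|P_-R^*F\|^2\le\|T\psi\|\,\|\psi\|\le\Big(1+\frac{|z|}{d}\Big)\frac1d\,\|F\|^2\le\frac{2|z|}{d^2}\|F\|^2 .
$$
Since $RP_-=(P_-R^*)^*$, we have proved
$$
\|R\|\le\frac1d,\qquad \|RP_-\|\le\frac{\sqrt{2|z|}}{d\,c}.\tag{5}
$$

### Step 2. An approximate solution

Fix $N\in C^1_c(\mathbb R^3;\mathbb R^3)$ with $N=\nu$ on $\Sigma$. Such a field exists because $\Sigma$ is compact and $C^2$: extend $\nu$ in each graph chart and use a partition of unity.

Given $F=(f,g)\in L^2(\Omega;\mathbb C^4)$, define
$$
\phi=(-\Delta_D-z)^{-1}f,\qquad w=D\phi,\qquad \eta=-ie^{-\kappa}(\sigma\cdot N)w .
$$
These functions do not depend on $c$. By (B), $w$ and $\eta$ belong to $H^1$, and
$$
\|w\|\le C\|f\|,\qquad \|\eta\|+\|D\eta\|\le Ce^{-\kappa}\|f\|,\tag{6}
$$
where $C$ depends only on $\Omega$ and $z$. Set
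$$
\Psi=(\phi,0)+\frac1c(\eta,w).
$$
Since $\phi=0$ and $N=\nu$ on $\Sigma$, the function $\Psi$ satisfies the boundary condition in (2). So $\Psi\in\operatorname{dom}T$. Using $w=D\phi$ and $Dw=-\Delta\phi=f+z\phi$, we compute
$$
(T-z)\Psi=(f,D\eta)-\frac zc(\eta,w).
$$
Applying $R$ and rearranging gives the exact formula
$$
RF-(\phi,0)=\frac1c\,(1+zR)(\eta,w)+R\,(0,\ g-D\eta).\tag{7}
$$
By (5) and (6), each term on the right has norm at most $C'(1+e^{-\kappa})c^{-1}\|F\|$, where $C'$ depends only on $\Omega$ and $z$. Since $(\phi,0)=(-\Delta_D-z)^{-1}P_+F$, this is the upper bound in (1). In particular, the theorem of [3] is proved.

### Step 3. The rate is sharp

Fix $0\ne\phi\in C_c^\infty(\Omega;\mathbb C^2)$ and put $f=(-\Delta-z)\phi$. Then $(\phi,D\phi/c)\in\operatorname{dom}T$, and
$$
F_c:=(T-z)(\phi,\ D\phi/c)=(f,\ -zD\phi/c).
$$
The operator in (1) therefore maps $F_c$ to $(0,D\phi/c)$. We have $\|D\phi\|=\|\nabla\phi\|>0$, and $c^2\ge 2|z|$ gives $\|F_c\|^2\le\|f\|^2+\frac{|z|}2\|D\phi\|^2$. The lower bound in (1) follows with
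$$
k=\|D\phi\|\,\Big(\|f\|^2+\tfrac{|z|}2\|D\phi\|^2\Big)^{-1/2}.\qquad\blacksquare
$$

## 3. Two consequences

**Varying boundary conditions.** Since $K$ does not depend on $\kappa$, norm resolvent convergence also holds when $\kappa=\kappa(c)$ varies, provided $ce^{\kappa(c)}\to\infty$.

**Eigenvalues.** Let $\Omega$ be bounded. Let $\lambda_1^+\le\lambda_2^+\le\cdots$ be the positive eigenvalues of $H$, and let $\mu_1\le\mu_2\le\cdots$ be those of the scalar Dirichlet Laplacian, both counted with multiplicity.

For $z=-1$, the two operators compared in (1) are compact and self-adjoint. Their $j$-th largest positive eigenvalues are $(\lambda_j^+-\frac{c^2}2+1)^{-1}$ and $(\mu_{\lceil j/2\rceil}+1)^{-1}$. By the min–max principle, these differ by at most the norm in (1). Hence, for fixed $j$ and $\kappa$,
$$
\lambda_j^+=\frac{c^2}{2}+\mu_{\lceil j/2\rceil}+O(1/c).
$$
This is the eigenvalue convergence used in [3] to study spectral inequalities, now with rate $1/c$.

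## Appendix. An elementary proof of (A)

This known fact is proved here only to make the paper self-contained. The method is standard: reflect, flatten and localize. A related extension argument appears in [1], and the reduction to $\kappa=0$ is the congruence of Duran and Pankrashkin [9].

For each of the open sets $G$ considered below, let $A_G=-i\alpha\cdot\nabla$ with domain
$$
\{(u,v)\in H^1(G;\mathbb C^4):\ u=-i(\sigma\cdot\nu)v\text{ on }\partial G\}.
$$
By (3), $\langle A_G\psi,\psi\rangle=\|u\|^2_{L^2(\partial G)}+2\operatorname{Re}\langle Du,v\rangle$ is real, so $A_G$ is symmetric. By the Fourier transform, $A_{\mathbb R^3}$ is self-adjoint on $H^1(\mathbb R^3;\mathbb C^4)$ and $\|A_{\mathbb R^3}\psi\|=\|\nabla\psi\|$.

Let $S=\operatorname{diag}(e^{\kappa/2}I_2,e^{-\kappa/2}I_2)$. By (2), $H=cSA_\Omega S+\frac{c^2}2\beta$, with equality of domains. Since $S$ is Hermitian and invertible, it suffices to show that $A_\Omega$ is self-adjoint.

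**The half-space.** Write $x=(x',x_3)$ and let $G_0=\{x_3<0\}$. The boundary condition is $\psi=B\psi$, where $B=-i\beta\alpha_3$. The matrix $B$ is Hermitian and unitary, commutes with $\alpha_1,\alpha_2$, and anticommutes with $\alpha_3$. Hence
$$
(J\psi)(x)=B\psi(x',-x_3)
$$
defines a unitary involution commuting with $A_{\mathbb R^3}$. The part of $A_{\mathbb R^3}$ in $\ker(J-1)$ is therefore self-adjoint.

Restriction to $G_0$, multiplied by $\sqrt2$, is unitary from $\ker(J-1)$ onto $L^2(G_0;\mathbb C^4)$. A function in $\ker(J-1)$ lies in $H^1(\mathbb R^3)$ exactly when its restriction lies in $H^1(G_0)$ and its one-sided traces $\psi$ and $B\psi$ agree. So this unitary identifies that part with $A_{G_0}$. Thus $A_{G_0}$ is self-adjoint, and $\|A_{G_0}\psi\|=\|\nabla\psi\|$ on its domain.

**Graphs of small slope.** Let $G=\{x_3<h(x')\}$, where $h\in C^2_c(\mathbb R^2)$ and $\|\nabla h\|_\infty\le\varepsilon\le1$. Put
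$$
n=\frac{(-\nabla h,1)}{\sqrt{1+|\nabla h|^2}},\qquad
W=\operatorname{diag}\big(I_2,\ \sigma_3(\sigma\cdot n)\big),\qquad
(U\psi)(x)=W(x')\,\psi(x',x_3+h(x')).
$$
The matrix $W$ is unitary, is $C^1$ with bounded derivatives, and satisfies $|W-I_4|\le C\varepsilon$. Here and below $C$ denotes absolute constants. The map $U:L^2(G;\mathbb C^4)\to L^2(G_0;\mathbb C^4)$ is unitary and sends $\operatorname{dom}A_G$ onto $\operatorname{dom}A_{G_0}$. By the chain rule,
$$
UA_GU^{-1}=-iW\big(\alpha\cdot\nabla-(\alpha_1\partial_1h+\alpha_2\partial_2h)\partial_3\big)W^*
=A_{G_0}+\sum_{j=1}^3M_j\partial_j+M_0,
$$
where $M_0$ is bounded and $\|M_j\|_\infty\le C\varepsilon$ for $j=1,2,3$.

The perturbation is symmetric, being a difference of symmetric operators. Since $\|A_{G_0}\psi\|=\|\nabla\psi\|$, its relative bound is less than $1$ when $\varepsilon$ is below an absolute constant. By the Kato–Rellich theorem [11, Theorem X.12], $A_G$ is then self-adjoint. This holds in any orthonormal coordinate system, since we have used only that the $\sigma_j$ are Hermitian and satisfy the anticommutation relations.

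**Localization.** Let $p\in\Sigma$. In suitable orthonormal coordinates centred at $p$, the set $\Omega$ is locally $\{x_3<h_0(x')\}$, with $h_0(0)=0$ and $\nabla h_0(0)=0$. Take $\theta\in C_c^\infty(\mathbb R^2;\mathbb R)$ equal to $1$ near $0$. For small $r$, the function $h=\theta(\cdot/r)h_0$ satisfies $\|\nabla h\|_\infty=O(r)$. So there are a ball $V$ about $p$ and a graph domain $G$ such that $\Omega\cap V=G\cap V$ and $A_G$ is self-adjoint.

Let $\psi\in\operatorname{dom}A_\Omega^*$ and $\chi\in C_c^\infty(V;\mathbb R)$, and extend functions by zero where needed. For $\xi\in\operatorname{dom}A_G$ we have $\chi\xi\in\operatorname{dom}A_\Omega$, and
$$
\langle A_G\xi,\chi\psi\rangle=\langle\chi\xi,A_\Omega^*\psi\rangle+\langle i(\alpha\cdot\nabla\chi)\xi,\psi\rangle .
$$
The right side is bounded by a constant times $\|\xi\|$. Hence $\chi\psi\in\operatorname{dom}A_G^*=\operatorname{dom}A_G$, and so $\chi\psi\in\operatorname{dom}A_\Omega$.

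The same argument, with $G=\mathbb R^3$, applies to any smooth real $\chi$ that vanishes near $\Sigma$ and is constant outside a compact set. Since $\Sigma$ is compact, the constant function $1$ is a finite sum of cutoffs of these two kinds. Therefore $\psi\in\operatorname{dom}A_\Omega$, and $A_\Omega$ is self-adjoint. $\blacksquare$

## References

1. N. Arrizabalaga, L. Le Treust, N. Raymond, *On the MIT bag model in the non-relativistic limit*, Comm. Math. Phys. 354 (2017), 641–669. See also the preprint *On the MIT bag model: self-adjointness and non-relativistic limit*, arXiv:1607.02603.
2. N. Arrizabalaga, A. Mas, T. Sanz-Perela, L. Vega, *Eigenvalue curves for generalized MIT bag models*, Comm. Math. Phys. 397 (2023), 337–392.
3. J. Behrndt, D. Frymark, M. Holzmann, C. Stelzer-Landauer, *Nonrelativistic limit of generalized MIT bag models and spectral inequalities*, Math. Phys. Anal. Geom. 27 (2024); arXiv:2312.14550.
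4. J. Behrndt, M. Holzmann, A. Mas, *Self-adjoint Dirac operators on domains in $\mathbb R^3$*, Ann. Henri Poincaré 21 (2020), 2681–2735.
5. B. Benhellal, N. Körner, D. Machado, K. Pankrashkin, *MIT bag model and infinite mass limit in non-smooth domains*, arXiv:2609.08791.
6. H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.
7. J.-C. Cuenin, *Estimates on complex eigenvalues for Dirac operators on the half-line*, arXiv:1311.6773.
8. J. Duran, A. Mas, *Convergence of generalized MIT bag models to Dirac operators with zigzag boundary conditions*, arXiv:2403.17057.
9. J. Duran, K. Pankrashkin, *Congruence of Dirac operators with applications to generalized MIT bag models*, arXiv:2607.26675.
10. T. Ourmières-Bonafos, L. Vega, *A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions*, Publ. Mat. 62 (2018), 397–437.
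11. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness*, Academic Press, 1975.
12. B. Thaller, *The Dirac Equation*, Springer, 1992.
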